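\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\lra}{\longrightarrow}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\HH}[2]{\operatorname{H}_{#1}(#2)}
\newcommand{\BB}{\operatorname{B}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pd}{\operatorname{proj\,dim}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\level}[2]{\operatorname{level}^{#1}\!(#2)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\begin{document}

\title{Short proofs of lower bounds on projective levels}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Altmann, Grifo, Monta\~no, Sanders, and Vu bounded the projective level of a
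complex from below by the size of a gap in its homology, and deduced an Improved
New Intersection Theorem for levels. We give short proofs of both theorems. Each
is obtained by dividing a filtered complex by one explicit subcomplex, which turns
a bound on level into a bound on length. For the intersection theorem we then
induct on a sequence that is regular on a big Cohen--Macaulay module.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be an associative ring and $F$ a complex of left $R$-modules. The
projective level $\level{\PP}{F}$ counts the layers needed to build $F$, up to
direct summands and quasi-isomorphism, when each layer is a complex of projective
modules with zero differential. Allowing only finitely generated free layers gives
the invariant $\level{R}{F}\gs\level{\PP}{F}$. Both are instances of the levels
of Avramov, Buchweitz, Iyengar, and Miller \cite{ABIM}.

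The level of a complex can be much smaller than its length, so a lower bound on
level says more than the same bound on length. Altmann, Grifo, Monta\~no, Sanders,
and Vu \cite{AGMSV} proved two such bounds, and the purpose of this paper is to
simplify their proofs. The first bound, \cite[Theorem 2.1]{AGMSV}, is the subject
of Section \ref{sec:gaps}.

\smallskip
\noindent
{\bf Theorem \ref{th:gaps}.} {\it Let $F$ be a complex of $R$-modules and let
$a,b$ be integers. If $\HH{i}{F}=0$ whenever $a<i<b$, and the module
$\HH{0}{\Omega^R_{b-1}(F)}$ is not projective, then}
\[\level{\PP}{F}\gs b-a+1.\]

The second bound, \cite[Theorem 3.1]{AGMSV}, extends to levels Iyengar's form
\cite{Iyengar} of the Improved New Intersection Theorem of Evans and Griffith
\cite{EG}. In Section \ref{sec:inter} we prove it in the following form.

\smallskip
\noindent
{\bf Theorem \ref{th:inter}.} {\it Let $(R,\fm,k)$ be a commutative Noetherian
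local ring, $I$ an ideal, and $F$ a complex of projective $R$-modules with $F_i=0$
for $i<0$. If $\HH{i}{F}$ is $I$-torsion for each $i\gs1$, and some element of
$\HH{0}{F}\smallsetminus\fm\HH{0}{F}$ is $I$-torsion, then}
\[\level{R}{F}\gs\level{\PP}{F}\gs\dim(R)-\dim(R/I)+1.\]

In \cite{AGMSV} the complex $F$ is finite free and $\HH{i}{F}$ has finite length
for $i\gs1$. The weaker torsion hypothesis was introduced by Avramov, Iyengar, and
Neeman \cite[Theorem 4.2]{AIN}, with the height of $I$ in place of
$\dim(R)-\dim(R/I)$. Under that hypothesis the sharper bound for finite free
complexes is due to Christensen and Ferraro \cite{CF} for length, and to Kekkou
\cite[Theorem 3.1]{Kekkou} for level. Thus our contribution is the proofs.

The earlier proofs known to us all go through the Ghost Lemma
\cite{Kelly,Christensen}. It is the main tool for Theorem \ref{th:gaps} in
\cite{AGMSV}, and for the generalizations in \cite{AM,Mifune}. To reach the
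intersection theorem, \cite{AGMSV} and \cite{Kekkou} tensor a minimal complex with
a big Cohen--Macaulay algebra, exhibit a gap in the homology of the result and a
nonprojective syzygy, and apply Theorem \ref{th:gaps}. The gap comes from the depth
theory of complexes: it is taken from the proof of \cite[3.1]{Iyengar} in the first
paper, and is obtained from derived completion and the Auslander--Buchsbaum formula
in the second. The proof in \cite{AIN} instead writes the map from the derived
$I$-torsion of a big Cohen--Macaulay module to that module as a composition of
ghosts.

We use no ghost maps, derived functors, minimal resolutions, or depth formulas, and
our proof of Theorem \ref{th:inter} does not pass through Theorem \ref{th:gaps}.
Both theorems rest on one observation. If a complex $P$ has a filtration $\{P(j)\}$
with $n$ layers, each with zero differential, then the modules $P(i)_i$ form a
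subcomplex. The quotient agrees with $P$ in degrees $i\ls0$ and vanishes in degrees
$i\gs n$. This yields Lemma \ref{lem:short}, from which Theorem \ref{th:gaps}
follows in a few lines. Theorem \ref{th:inter} needs in addition only an induction
that cancels one nonzerodivisor at a time, Lemma \ref{lem:cancel}, and the
existence of big Cohen--Macaulay modules \cite{Hochster75,Andre}. This existence
theorem is also used in all the earlier proofs of the intersection theorem for
levels. Some input of this depth is unavoidable, since Theorem \ref{th:inter}
implies the Direct Summand Theorem; see \cite{Hochster83,Dutta}.

Two of the ideas have classical sources. The subcomplex above is one step of
Deligne's \emph{d\'ecalage} of the filtration \cite[1.3.3]{Deligne}. Lemma
\ref{lem:cancel} is a relative of the Acyclicity Lemma of Peskine and Szpiro
\cite{PS}, and of Hochster's use of big Cohen--Macaulay modules in
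\cite{Hochster83}. Among proofs about levels, the closest to ours is that of
\cite[Proposition 3.7]{AIN}, which also removes parameters one at a time.

\section{Preliminaries}\label{sec:pre}

Let $R$ be an associative ring. Complexes are indexed homologically and are zero
in all sufficiently negative degrees. A module is regarded as a complex
concentrated in degree $0$. We write $\BB_i(F)$ for the image of
$\partial\colon F_{i+1}\lra F_i$.

Every complex $F$ has a projective resolution, that is, a quasi-isomorphism
$G\lra F$ with $G$ a complex of projective modules. Quasi-isomorphic complexes of
projective modules are homotopy equivalent; see \cite[10.4.8]{Weibel}. As in
\cite{AGMSV}, the syzygy $\Omega^R_j(F)$ is the truncation $G_{\gs j}$ of a chosen
resolution, shifted to begin in degree $0$. All we need is the formula
\[\HH{0}{\Omega^R_j(F)}=G_j/\BB_j(G).\]

The \emph{projective level} $\level{\PP}{F}$ is the infimum of the integers $n\gs0$
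for which $F$ is quasi-isomorphic to a direct summand of a complex $P$ with
subcomplexes
\[0=P(0)\subseteq P(1)\subseteq\cdots\subseteq P(n)=P\]
such that each $P(j)/P(j-1)$ is a bounded complex of projective modules with zero
differential. We set $P(j)=0$ for $j<0$ and $P(j)=P$ for $j>n$. The \emph{$R$-level}
$\level{R}{F}$ is defined in the same way with finitely generated free modules, so
$\level{R}{F}\gs\level{\PP}{F}$. Here $n$ is the number of layers, so a nonzero
projective module has projective level $1$. This is the normalization of
\cite{ABIM,AIN}, and the one in which the results of \cite{AGMSV} are stated.
Filtering by truncations shows that a complex of projective modules concentrated in
degrees $0,\dots,n$ has projective level at most $n+1$.

The next lemma is the only place where the proofs of the two theorems use the
definition of level.

\begin{lemma}\label{lem:short}
Let $F$ be a complex of projective modules with $\level{\PP}{F}\ls n$, and let $Y$
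be a complex with $\HH{i}{Y}=0$ for $i>a$. Every chain map $\varphi\colon F\lra Y$
is homotopic to a composition of chain maps
\[F\xrightarrow{\ \lambda\ }L\xrightarrow{\ \mu\ }Y,\]
where $L$ is a complex of projective modules with $L_i=0$ for $i\gs a+n$.
\end{lemma}

\begin{proof}
Take $P$ as in the definition of level, with $n$ layers. Since $F$ is homotopy
equivalent to a summand of $P$, there are chain maps $\iota\colon F\lra P$ and
$\pi\colon P\lra F$ with $\pi\iota$ homotopic to $\id_F$. Set
\[Q_i:=P(i-a)_i.\]
As $\partial P(j)\subseteq P(j-1)$ for all $j$, these modules form a subcomplex $Q$
of $P$. The layers are projective, so $Q_i$ is a direct summand of the projective
module $P_i$. Moreover, $Q_i=0$ for $i\ls a$ and $Q_i=P_i$ for $i\gs a+n$. Hence
$L:=P/Q$ has the required form.

Set $\psi=\varphi\pi$. By the usual lifting argument there are maps
$\sigma_i\colon P_i\lra Y_{i+1}$ with $\psi=\partial\sigma+\sigma\partial$ on $Q$.
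Indeed, take $\sigma_i=0$ for $i\ls a$. For $i>a$, the identity on $Q_{i-1}$ shows
that $\psi_i-\sigma_{i-1}\partial$ sends $Q_i$ to cycles, and these are boundaries.
Lift this map to $Q_i\lra Y_{i+1}$, and extend the lift to $P_i$ to get $\sigma_i$.

Now $\psi-\partial\sigma-\sigma\partial$ induces a chain map $\mu\colon L\lra Y$.
If $\lambda$ is $\iota$ followed by the projection $P\lra L$, then $\mu\lambda$ is
homotopic to $\varphi\pi\iota$, and so to $\varphi$.
\end{proof}

\begin{remark}
One can also deduce Lemma \ref{lem:short} from the Ghost Lemma, by applying the
truncation argument of \cite[Theorem 2.1]{AGMSV} to a projective resolution of $Y$.
The subcomplex $Q$ replaces both the Ghost Lemma and the chain of truncations.
\end{remark}

\section{Levels and gaps in homology}\label{sec:gaps}

In this section $R$ is still an arbitrary associative ring.

\begin{theorem}[{\cite[Theorem 2.1]{AGMSV}}]\label{th:gaps}
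Let $F$ be a complex of $R$-modules and let $a,b$ be integers. If $\HH{i}{F}=0$
whenever $a<i<b$, and the module $\HH{0}{\Omega^R_{b-1}(F)}$ is not projective, then
\[\level{\PP}{F}\gs b-a+1.\]
\end{theorem}

\begin{proof}
Replace $F$ by its projective resolution, so that the module in question is
$C:=F_{b-1}/\BB_{b-1}(F)$. We assume $\level{\PP}{F}\ls b-a$ and show that $C$ is
projective. The quotient complex
\[Y:=\quad 0\lra C\lra F_{b-2}\lra F_{b-3}\lra\cdots\]
of $F$ has $\HH{i}{Y}=0$ for $i>a$. Apply Lemma \ref{lem:short}, with $n=b-a$, to
the projection $\varphi\colon F\lra Y$. Since $Y_b=0$, in degree $b-1$ the homotopy
reads
\[\varphi_{b-1}=\mu_{b-1}\lambda_{b-1}+\sigma\partial_{b-1}
\qquad\text{for some }\sigma\colon F_{b-2}\lra C.\]
Both $\partial_{b-1}$ and $\lambda_{b-1}$ vanish on $\BB_{b-1}(F)$, the latter
because $L_b=0$. The equation therefore factors $\id_C$ through the projective
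module $L_{b-1}\oplus F_{b-2}$.
\end{proof}

As in \cite{AGMSV}, one recovers a formula from \cite{Christensen}.

\begin{corollary}
Every nonzero $R$-module $N$ satisfies $\level{\PP}{N}=\pd(N)+1$.
\end{corollary}

\begin{proof}
We saw in Section \ref{sec:pre} that $\level{\PP}{N}\ls\pd(N)+1$, and
$\level{\PP}{N}\gs1$ because $N\ne0$. If $1\ls b\ls\pd(N)$, then
$\HH{0}{\Omega^R_{b-1}(N)}$ is not projective, and Theorem \ref{th:gaps} with $a=0$
gives $\level{\PP}{N}\gs b+1$.
\end{proof}

\section{The intersection theorem for levels}\label{sec:inter}

From now on $(R,\fm,k)$ is a commutative Noetherian local ring. Given an ideal $I$,
an element of a module is \emph{$I$-torsion} if a power of $I$ annihilates it, and a
module is $I$-torsion if all its elements are. A sequence $y_1,\dots,y_h$ is
\emph{weakly regular} on a module $N$ if each $y_j$ acts injectively on
$N/(y_1,\dots,y_{j-1})N$.

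We quote one theorem: \emph{there is an $R$-module $M\ne\fm M$ on which every system
of parameters of $R$ is weakly regular}. Such an $M$ is called a balanced big
Cohen--Macaulay module. Its existence is due to Hochster \cite{Hochster75} when $R$
contains a field, and to Andr\'e \cite[0.7.1]{Andre} in general; see also
\cite[8.5.3]{BH}.

\begin{theorem}\label{th:inter}
Let $I$ be an ideal and $F$ a complex of projective $R$-modules with $F_i=0$ for
$i<0$. If $\HH{i}{F}$ is $I$-torsion for each $i\gs1$, and some element of
$\HH{0}{F}\smallsetminus\fm\HH{0}{F}$ is $I$-torsion, then
\[\level{R}{F}\gs\level{\PP}{F}\gs\dim(R)-\dim(R/I)+1.\]
\end{theorem}

This contains \cite[Theorem 3.1]{AGMSV}. Indeed, an ideal $I$ that annihilates a
minimal generator of $\HH{0}{F}$ lies in $\fm$, so all modules of finite length are
$I$-torsion. The proof uses the following lemma, in which levels play no role.

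\begin{lemma}\label{lem:cancel}
Let $f\colon F\lra X$ be a chain map, $s$ an integer, and $x_1,\dots,x_h$ elements
of an ideal $I$, where $h\gs0$. Assume that
\begin{enumerate}
\item[$(1)$] $\HH{i}{F}$ is $I$-torsion for $i>s$;
\item[$(2)$] $X_i=0$ for $i\gs s+h$;
\item[$(3)$] $x_1^{t_1},\dots,x_h^{t_h}$ is weakly regular on each $X_i$, for all
$t_1,\dots,t_h\gs1$.
\end{enumerate}
If $z\in F_s$ is a cycle whose homology class is $I$-torsion, then $f(z)$ is a
boundary.
\end{lemma}

\begin{proof}
We induct on $h$. If $h=0$, then $X_s=0$. If $h\gs1$, choose $x=x_1^t$ with $t\gs1$
and $u\in F_{s+1}$ such that $xz=\partial u$. Let $F'$ be the mapping cone of
multiplication by $x$ on $F$, so that
\[F'_i=F_i\oplus F_{i-1}\qquad\text{and}\qquad
\partial(v,w)=(\partial v+xw,\,-\partial w).\]
Then $z':=(u,-z)$ is a cycle in $F'_{s+1}$. As $I$ is finitely generated, the exact
sequences
\[\HH{i}{F}\lra\HH{i}{F'}\lra\HH{i-1}{F}\]
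show that $\HH{i}{F'}$ is $I$-torsion for $i>s+1$, and that the class of $z'$ is
$I$-torsion.

The induction hypothesis, for $s+1$ and $x_2,\dots,x_h$, thus applies to $z'$ and
the chain map $F'\lra X/xX$ that sends $(v,w)$ to the class of $f(v)$. It gives
\[f(u)=\partial p+xq\qquad\text{with }p\in X_{s+2}\text{ and }q\in X_{s+1}.\]
Applying $\partial$ yields $xf(z)=x\,\partial q$. Since $x$ acts injectively on
$X_s$, we get $f(z)=\partial q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:inter}]
Set $d=\dim(R)$ and $h=d-\dim(R/I)$; the ideal $I$ is proper, since there is a
nonzero $I$-torsion element. There is a system of parameters $x_1,\dots,x_d$ with
$x_1,\dots,x_h\in I$. Indeed, suppose $x_1,\dots,x_j$ have been chosen, with $j<h$.
The finitely many primes $\fp\supseteq(x_1,\dots,x_j)$ with $\dim(R/\fp)=d-j$ do not
contain $I$, so we can choose $x_{j+1}\in I$ outside all of them.

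Let $z\in F_0$ represent an $I$-torsion class outside $\fm\HH{0}{F}$. Composing
$F\lra\HH{0}{F}/\fm\HH{0}{F}$ with a linear functional gives a chain map
$\varphi\colon F\lra k$ with $\varphi(z)=1$.

Suppose that $\level{\PP}{F}\ls h$. By Lemma \ref{lem:short} with $a=0$, the map
$\varphi$ is homotopic to a composition
$F\xrightarrow{\lambda}L\xrightarrow{\mu}k$, where $L$ is a complex of projective
modules with $L_i=0$ for $i\gs h$. In particular, $\mu\lambda(z)=1$.

Let $M$ be a balanced big Cohen--Macaulay module, and choose
$c\in M\smallsetminus\fm M$. Each sequence $x_1^{t_1},\dots,x_h^{t_h}$ begins a
system of parameters, so it is weakly regular on $M$, and hence on $L_i\otimes_RM$.
Lemma \ref{lem:cancel}, with $s=0$, applies to the chain map
\[F\lra L\otimes_RM,\qquad v\longmapsto\lambda(v)\otimes c,\]
and shows that $\lambda(z)\otimes c$ is a boundary. Its image $1\otimes c$ under
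$\mu\otimes_RM$ is therefore zero in $k\otimes_RM=M/\fm M$. This contradicts the
choice of $c$.
\end{proof}

We close with the consequence for Koszul complexes, found in
\cite[Theorem 4.2 (2)]{AGMSV} for full systems of parameters and in \cite{Kekkou}
in general.

\begin{corollary}
If $K$ is the Koszul complex on a part $x_1,\dots,x_h$ of a system of parameters,
then $\level{R}{K}=\level{\PP}{K}=h+1$.
\end{corollary}

\begin{proof}
Filtering $K$ by truncations gives $\level{R}{K}\ls h+1$. The ideal
$I=(x_1,\dots,x_h)$ annihilates the homology of $K$, and $\HH{0}{K}=R/I$ is nonzero
of dimension $\dim(R)-h$. Theorem \ref{th:inter} gives $\level{\PP}{K}\gs h+1$.
\end{proof}

\end{document}
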